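\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}

\newcommand{\CC}{{\mathbb C}}
\newcommand{\BB}{{\mathbb B}}
\newcommand{\CP}{{\mathbb C\mathbb P}}
\newcommand{\ov}{\overline}
\newcommand{\p}{\partial}
\newcommand{\ep}{\varepsilon}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}

\begin{document}
\title{\bf Maps between balls with degenerate Gauss map, without boundary regularity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The degeneracy of the Gauss map is a strong constraint on a map between balls. We show that a proper holomorphic map from $\BB^n$ to $\BB^N$, $n\ge 2$, has degenerate Gauss map if and only if it is equivalent to a homogeneous map. No boundary regularity is assumed, and the map need only be defined near one boundary point. As a consequence, we classify the $C^2$ CR maps between spheres with degenerate CR Gauss map in every codimension. We also describe the positive dimensional Gauss fibers of an arbitrary rational proper map.
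\end{abstract}

\section{Introduction}

Let $X\subset\CP^N$ be a complex variety of dimension $n$. Its Gauss map assigns to a smooth point the projective tangent space there, regarded as a point of the Grassmannian $G(n,N)$ of projective $n$-planes. It is called {\it degenerate} if its rank is everywhere less than $n$. The general fibers of the Gauss map are linear (see Griffiths-Harris \cite{GH}), and by a theorem of Zak \cite{Za} all its fibers are finite when $X$ is projective, smooth and not linear. Subvarieties of abelian varieties and of complex hyperbolic space forms were studied from this point of view by Ran \cite{Ra} and Hwang \cite{Hw}.

A CR immersion $F:\p\BB^n\to\p\BB^N$ also has a complex tangent $n$-plane at each point, and hence a {\it CR Gauss map}. This map is called degenerate if its generic fibers have positive dimension. Cheng-Ji-Liu \cite{CJL} asked whether degeneracy characterizes the totally geodesic embeddings, and studied some cases with $n=2$. Yin-Yuan-Zhang \cite{YYZ} proved that it does among $C^3$ maps of geometric rank $\kappa_0\le n-2$, under an additional condition on the degeneracy rank or the third degeneracy dimension. In general one has to allow the homogeneous maps
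$$
H_d(z)=\Big(\sqrt{d!/\alpha!}\;z^\alpha\Big)_{|\alpha|=d},\qquad d\ge1,
$$
whose images are cones. Recently Hu-Yin-Yuan \cite{HYY}, answering a question of Huang, proved that up to equivalence the maps $(H_d,0)$ are the only examples among proper holomorphic maps of class $C^{N-n+1}$ on $\ov{\BB^n}$.

The smoothness required in \cite{HYY} grows with the codimension. It is needed in order to start from Forstneri\v c's rationality theorem \cite{Fo}. Proper maps need not be rational, even if they are continuous on $\ov{\BB^n}$ and $N=n+1$ \cite{Do}. To our knowledge, it is open whether some finite order of smoothness independent of $N$ implies rationality. We show that the degeneracy of the Gauss map forces rationality by itself, so that the regularity hypothesis can be removed altogether.

We now state the results. Throughout the paper $n\ge2$, and $U\subset\CC^n$ is an open set such that $\Omega=U\cap\BB^n$ is connected and $M=U\cap\p\BB^n$ is not empty. A holomorphic map $F:\Omega\to\BB^N$ is {\it proper along $M$} if $|F(z)|\to1$ whenever $z$ tends to a point of $M$. For $U=\CC^n$ these are just the proper maps between balls. Such a map is an immersion on a dense open set, where its Gauss map is defined. We say that $F$ is {\it equivalent} to $H$ if $F=\tau\circ H\circ\sigma$ on the domain of $F$, with $\sigma\in\mathrm{Aut}(\BB^n)$ and $\tau\in\mathrm{Aut}(\BB^N)$. The {\it totally geodesic} maps are those equivalent to $(H_1,0)$.

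\begin{thm}\label{main}
Let $F:\Omega\to\BB^N$ be holomorphic and proper along $M$. Then the Gauss map of $F$ is degenerate if and only if $F$ is equivalent to $(H_d,0)$ for some $d\ge1$.
\end{thm}

The CR Gauss map is defined when $F$ is $C^1$, and it is differentiable when $F$ is $C^2$. Write $\mathcal H^k$ for the $k$-dimensional Hausdorff measure.

\begin{thm}\label{mainCR}
Let $M\subset\p\BB^n$ be open and connected, and let $F:M\to\p\BB^N$ be a non-constant $C^1$ CR map with CR Gauss map $\gamma$. Suppose that either

(1) $F$ is $C^2$, and $d\gamma$ fails to be injective on a subset of $M$ of positive measure, or

(2) $M=\p\BB^n$ and $\mathcal H^{2n-1}(\gamma(M))=0$.

\noindent Then $F$ is equivalent to $(H_d,0)$ for some $d\ge 1$. In particular, a non-constant $C^2$ CR map $M\to\p\BB^N$ has degenerate CR Gauss map if and only if it is equivalent to some $(H_d,0)$.
\end{thm}

In (2) the map $\gamma$ is merely continuous, and degeneracy is expressed by the size of its image. We do not know whether a purely topological condition on the fibers would suffice in that case.

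\begin{cor}\label{cor}
Let $F:\p\BB^n\to\p\BB^N$ be a non-constant $C^2$ CR map. Suppose that $\kappa_0\le n-2$, or that $N<n(n+1)/2$, or that $F$ is injective. Then $F$ has degenerate CR Gauss map if and only if it is totally geodesic.
\end{cor}

This contains the main theorem of \cite{YYZ}. For $C^3$ maps, the first two cases also follow from \cite{HYY} and the rationality results of Huang-Ji-Xu \cite{HJX}.

Our proof does not use \cite{HYY}. We obtain the rational case from the following analogue of Zak's theorem, which concerns every fiber and makes no degeneracy assumption. Let $E$ be the set of points at which $F$ is not an immersion.

\begin{thm}\label{fibers}
Let $F:\BB^n\to\BB^N$ be a proper holomorphic map which is $C^1$ on $\ov{\BB^n}$ and is not totally geodesic. Then $E$ is a finite subset of $\BB^n$, and the following hold.

(1) Every positive dimensional irreducible component of a fiber of the Gauss map on $\BB^n\setminus E$ has a point of $E$ in its closure.

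(2) If $F$ is rational, then every such component lies in a complex line. Every fiber of the CR Gauss map is then a finite union of points and of circles $L\cap\p\BB^n$, where $L$ is a complex line through a point of $E$.

\noindent In particular, if $F$ is a rational immersion, all fibers of its CR Gauss map are finite.
\end{thm}

For example, the Whitney map $(z_1,z_1z_2,z_2^2)$ has $E=\{0\}$. Its Gauss map is non-degenerate, but is constant along the line $z_2=0$.

Theorem \ref{main} fails for $n=1$, as finite Blaschke products show. It also fails if $|F|=1$ is required only for almost all radial limits. To see this, take $N=n$ and $F(z)=I(z)z$, where $I$ is a non-constant inner function \cite{Al} with $I(0)\ne0$.

\section{Notations and Preliminaries}

In this section we collect some basic facts on proper maps and their Gauss maps, and state the results quoted from the literature. Standard properties of analytic sets and branched coverings can be found in \cite{Ch}.

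Write $\langle z,w\rangle=\sum z_j\ov{w_j}$, and let $B(p,r)$ be the Euclidean ball with center $p$ and radius $r$. For $q\in\p\BB^n$ and $\delta>0$, set
$$
\ell_q(z)=\mathrm{Re}\langle z,q\rangle-1,\qquad C(q,\delta)=\{z\in\BB^n:\ \ell_q(z)>-\delta\}.
$$
The cap $C(q,\delta)$ lies in $B(q,\sqrt{2\delta})$. Fix $p_0\in M$ and $\ep>0$ such that
\begin{equation}\label{cap}
C:=C(p_0,2\ep)\quad\text{satisfies}\quad \ov C\subset U.
\end{equation}

\begin{lem}\label{discrete}
Let $F$ be proper along $M$. Then $F^{-1}(K)\cap\ov C$ is compact for each compact $K\subset\BB^N$, and $F|_C$ has discrete fibers.
\end{lem}

\begin{proof}
The first assertion holds because $F^{-1}(K)$ does not accumulate on $M$. It implies that $\ell_{p_0}$ attains its maximum on each irreducible component $A$ of a fiber of $F|_C$. Hence $\ell_{p_0}$ is constant on $A$. Thus $A$ is compact, and so it is a point.
\end{proof}

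Consequently $N\ge n$, and $E$ is a nowhere dense analytic subset of $\Omega$. The Gauss map is the holomorphic map
$$
\gamma:\Omega\setminus E\to G(n,N),\qquad \gamma(z)=F(z)+dF_z(\CC^n),
$$
where affine planes are identified with their projective closures. Since $\Omega\setminus E$ is connected, $\gamma$ is degenerate as soon as its rank is less than $n$ on a non-empty open set. Automorphisms of balls are projective transformations, so degeneracy is invariant under equivalence.

Near a point of $\Omega\setminus E$, reorder the components so that $F=(f,\phi)$ with $df$ invertible. Then $\gamma(z)$ is the graph of $x\mapsto G(z)x+\beta(z)$, where
\begin{equation}\label{chart}
G=d\phi\,(df)^{-1},\qquad \beta=\phi-Gf,\qquad d\beta=-(dG)f.
\end{equation}
Thus $d\gamma$ and $dG$ have the same kernel. In particular, it makes no difference for degeneracy whether one uses $\gamma$ or, as in \cite{YYZ}, only its linear part $G$.

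The next lemma is classical \cite{GH}. We include the proof for the reader's convenience.

\begin{lem}\label{linear}
Let $F$ be a holomorphic immersion near $z^0\in\CC^n$ whose Gauss map has constant rank $n-k$, with $k\ge1$. Then near $z^0$, $F$ maps each fiber of $\gamma$ onto an open subset of an affine $k$-plane. Moreover,
\begin{equation}\label{ruled}
F=\Phi\circ\chi\ \text{ near } z^0,\qquad \Phi(y,t)=a(y)+t\,b(y).
\end{equation}
Here $a,b$ are holomorphic maps into $\CC^N$ defined near $0\in\CC^{n-1}$, $\Phi$ is an immersion at $0$, and $\chi:(\CC^n,z^0)\to(\CC^n,0)$ is a germ of a biholomorphism.
\end{lem}

\begin{proof}
We may assume that $F(x)=(x,\phi(x))$ on a ball. Then $\ker d\gamma=\{v: d^2\phi(v,\cdot)=0\}$. Choose coordinates $(\xi,s)\in\CC^{n-k}\times\CC^k$ centered at $z^0$ in which $\gamma$ depends only on $\xi$. By (\ref{chart}), the points $x$ of the fiber $\xi=\mathrm{const}$ satisfy the affine equations
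$$
\frac{\p G}{\p \xi_i}(\xi)\,x+\frac{\p\beta}{\p \xi_i}(\xi)=0,\qquad 1\le i\le n-k.
$$
By the symmetry of $d^2\phi$, the solution space of the associated homogeneous system is $\ker d\gamma$, which has dimension $k$. So the fiber is open in an affine $k$-plane. On this plane $\phi=G(\xi)x+\beta(\xi)$ is affine.

Let $y=(\xi,s_1,\dots,s_{k-1})$, and let $a$ and $b$ be the restrictions of $F$ and $\p F/\p s_k$ to $s_k=0$. Then $\Phi$ is an immersion at $0$ and maps a neighborhood of $0$ into the graph of $\phi$. This gives (\ref{ruled}).
\end{proof}

\begin{lem}\label{hopf}
Let $F$ be proper along $M$ and $C^1$ on $\Omega\cup M$. For each $p\in M$ the limit
$$
\lambda(p)=\lim_{z\to p}\frac{1-|F(z)|^2}{1-|z|^2}
$$
exists and is positive, and
\begin{equation}\label{conf}
\begin{split}
\langle dF_p(v),F(p)\rangle&=\lambda(p)\langle v,p\rangle\quad\text{for } v\in\CC^n,\\
|dF_p(v)|^2&=\lambda(p)|v|^2\qquad\text{if } \langle v,p\rangle=0.
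\end{split}
\end{equation}
In particular, $dF_p:\CC^n\to\CC^N$ is injective.
\end{lem}

\begin{proof}
The limit is half the radial derivative of $|F|^2$ at $p$, which is positive by Hopf's lemma. The real parts of the two sides of the first identity agree for $v\in T_pM$ and for $v=p$. Both sides are complex linear in $v$, so the identity follows.

Hence $F^*\theta'=\lambda\theta$ on $M$, where $\theta=-i\langle dz,z\rangle$ and $\theta'$ are the standard contact forms of the two spheres. Differentiating in the sense of distributions and multiplying by $\theta$, we get $\theta\wedge F^*d\theta'=\lambda\,\theta\wedge d\theta$. Both sides are continuous. Evaluating them on $(ip,v,iv)$ gives the second identity.
\end{proof}

Now let $F:M\to\p\BB^N$ be a non-constant $C^k$ CR map, $k\ge1$, with $M$ connected. By the Lewy extension theorem (see \cite{BER}), $F$ extends holomorphically to a connected one-sided neighborhood $\Omega=U\cap\BB^n$ of $M$, and the extension is $C^k$ up to $M$. We may take $\Omega$ inside a union of caps to which $F$ extends. If $M=\p\BB^n$, we take $\Omega=\BB^n$. The maximum principle on the slices $\langle z,q\rangle=\mathrm{const}$ of the caps gives $|F|\le1$, and hence $|F|<1$, on $\Omega$. So the extension is proper along $M$. By Lemma \ref{hopf}, $\gamma$ is $C^{k-1}$ up to $M$. Its restriction to $M$ is the CR Gauss map.

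We will use the following three known theorems.

\begin{thm}[Pinchuk-Tsyganov \cite{PT}]\label{PT}
A non-constant continuous CR map between connected $C^\infty$ strictly pseudoconvex hypersurfaces in $\CC^n$ is a $C^\infty$ local diffeomorphism.
\end{thm}

\begin{thm}[Forstneri\v c \cite{Fo}, Cima-Suffridge \cite{CS}]\label{FCS}
Let $F$ be proper along $M$ and $C^\infty$ up to the boundary near a point of $M$. Then $F$ is the restriction of a rational proper map $\BB^n\to\BB^N$ whose denominator, in lowest terms, has no zeros on $\ov{\BB^n}$.
\end{thm}

\begin{thm}[see \cite{Sh,Ch}]\label{remov}
Let $K$ be a closed subset of a connected complex manifold $X$ of dimension $n$, with $\mathcal H^{2n-1}(K)=0$. Then $X\setminus K$ is connected, and bounded holomorphic functions on $X\setminus K$ extend holomorphically to $X$.
\end{thm}

\section{Reduction to the holomorphic Gauss map}

In this section we transfer the hypotheses of Theorem \ref{mainCR} from the sphere to the interior.

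\begin{thm}\label{reduction}
Under either hypothesis of Theorem \ref{mainCR}, the holomorphic extension of $F$ has degenerate Gauss map.
\end{thm}

\begin{proof}
Assume (1). Let $S\subset M$ be the closed set on which $d(\gamma|_M)$ is not injective. Choose $p\in M$ all of whose neighborhoods meet $S$ in positive measure, and use the chart (\ref{chart}) near $p$. The $n\times n$ minors of the complex Jacobian matrix of $\gamma$ are holomorphic on a small cap at $p$ and continuous up to $M$, and they vanish on $S$. By Fubini's theorem and the boundary uniqueness theorem in one variable, applied on complex lines through $0$, they vanish on a subset of the cap of positive volume. So they vanish identically, and $\gamma$ is degenerate.

Assume (2). By Lemma \ref{hopf}, $E$ is a compact analytic subset of $\BB^n$, hence finite. Embed $G(n,N)$ in some $\CP^m$ by the Pl\"ucker embedding. The homogeneous coordinates of $\gamma$ are the maximal minors of the matrix with rows $(1,F)$ and $(0,\p F/\p z_j)$. They are holomorphic on $\BB^n$ and continuous on $\ov{\BB^n}$.

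Suppose that $\gamma$ has rank $n$ at some point $z^0$. If $m>n$, project to $\CP^{m-1}$ from a point which lies neither on the null set $\gamma(\p\BB^n)$ nor on the projective $n$-plane tangent to $\gamma$ at $z^0$. Repeating this, we obtain a map $h=[h_0:\dots:h_n]$ into $\CP^n$ of rank $n$ at $z^0$. The $h_j$ are holomorphic on $\BB^n$ and continuous on $\ov{\BB^n}$, and have no common zero on $\p\BB^n$. The compact set $K=h(\p\BB^n)$ satisfies $\mathcal H^{2n-1}(K)=0$.

The graph of the meromorphic map $h$ is an irreducible $n$-dimensional analytic subset of $\BB^n\times\CP^n$. Its part over $\CP^n\setminus K$ is not empty, and projects properly to $\CP^n\setminus K$. The fibers are compact analytic subsets of $\BB^n$, so this projection is a finite branched covering. The elementary symmetric functions of the values of $z_1$ on the fibers are bounded and holomorphic on $\CP^n\setminus K$. By Theorem \ref{remov} they are constant. Hence $z_1$ takes only finitely many values on a non-empty open subset of $\BB^n$, which is absurd.
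\end{proof}

\section{Rationality of maps with ruled image}

This section contains the main step of the proof. Only the presence of lines in the image is used.

\begin{thm}\label{rational}
Let $F:\Omega\to\BB^N$ be proper along $M$, and let $p_0,\ep$ be as in (\ref{cap}). Suppose that $F$ has a representation (\ref{ruled}) at some $z^0\in C(p_0,\ep)$. Then $F$ is the restriction of a rational proper map $\BB^n\to\BB^N$ which is holomorphic near $\ov{\BB^n}$.
\end{thm}

The lines continue a germ of the image across $\p\BB^N$, where it cuts out a real analytic hypersurface. We will show that $F$ maps a whole one-sided neighborhood of some point of $M$ into this continuation, which reduces the problem to one in equal dimensions. The use of plurisubharmonic functions to get a H\"older estimate goes back to Henkin \cite{He} and Pinchuk \cite{Pi}. Here it is applied to a correspondence which is not proper, so the estimate is at first available only on an unknown subset of $\Omega$. The proof has five steps.

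\bigskip
{\bf Step I. A family of plurisubharmonic functions}

Let $Y\subset\CC^{n-1}$ be a ball centered at $0$ on which $|a|<1$ and $b\neq0$. Set
$$
c(y)=-\frac{\langle a(y),b(y)\rangle}{|b(y)|^2},\qquad
s(y,t)=\frac{|b(y)|\,|t-c(y)|}{\sqrt{1-|\Phi(y,c(y))|^2}}.
$$
Then on $Y\times\CC$ we have
\begin{equation}\label{radius}
1-|\Phi(y,t)|^2=\big(1-|\Phi(y,c(y))|^2\big)\big(1-s(y,t)^2\big).
\end{equation}
Thus $D:=\{x=(y,t)\in Y\times\CC:|\Phi(x)|<1\}=\{s<1\}$ is a family of discs. Consider the analytic set
$$
\Gamma'=\{(z,x)\in C\times D:\ F(z)=\Phi(x)\}.
$$
By Lemma \ref{discrete}, its projection to $D$ has discrete fibers, so $\dim\Gamma'\le n$. Let $\Gamma$ be the union of its $n$-dimensional irreducible components. By (\ref{ruled}), $(z^0,0)\in\Gamma$.

\begin{lem}\label{psh}
Suppose that $\ov{C(q,\delta)}\cap\BB^n\subset C$. Then
$$
u_{q,\delta}(x)=\max\Big(\{-\delta\}\cup\{\ell_q(z):(z,x)\in\Gamma\}\Big)
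$$
is a continuous plurisubharmonic function on $D$, with values in $[-\delta,0]$.
\end{lem}

\begin{proof}
Fix $x_0\in D$. By Lemma \ref{discrete}, only finitely many $z\in\ov{C(q,\delta)}$ satisfy $(z,x_0)\in\Gamma$. Surround them by disjoint balls $W_1,\dots,W_m\Subset C$, $m\ge0$, whose closures contain no other points of $F^{-1}(\Phi(x_0))$.

Let $V$ be a sufficiently small ball centered at $x_0$. Then $\Gamma$ misses $\p W_i\times V$, so each projection $\Gamma\cap(W_i\times V)\to V$ is a finite branched covering. By the compactness in Lemma \ref{discrete}, every $(z,x)\in\Gamma$ with $x\in V$ and $z\in\ov{C(q,\delta)}$ has $z\in\bigcup W_i$. Hence on $V$,
$$
u_{q,\delta}=\max(-\delta,u_1,\dots,u_m),\qquad u_i(x)=\max\{\ell_q(z):z\in W_i,\ (z,x)\in\Gamma\}.
$$
Each $u_i$ is continuous. Off the branch locus it is locally the maximum of finitely many pluriharmonic functions. So it is plurisubharmonic on $V$.
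\end{proof}

{\bf Step II. Choice of a boundary point}

The $n\times n$ minors of $d\Phi(0,t)$ are polynomials in $t$ which do not all vanish at $t=0$. So $\Phi$ is an immersion at $(0,t)$ for all but finitely many $t$.

The function $t\mapsto u_{p_0,\ep}(0,t)$ is bounded and subharmonic on the disc $\{s(0,t)<1\}$. Its value at $t=0$ is at least $\ell_{p_0}(z^0)>-\ep$. The maximum principle for bounded subharmonic functions allows finitely many exceptional boundary points. Hence there is a boundary point $t_*$ of this disc such that $\Phi$ is an immersion at $x_*=(0,t_*)$ and
$$
\limsup_{t\to t_*}u_{p_0,\ep}(0,t)>-\ep.
$$
We obtain a sequence
\begin{equation}\label{seq}
(z^j,x^j)\in\Gamma,\qquad x^j\to x_*,\qquad z^j\to p,\qquad \ell_{p_0}(p)>-\ep.
\end{equation}
Since $|F(z^j)|=|\Phi(x^j)|\to1$, the point $p$ lies in $M$.

\bigskip
{\bf Step III. A derivative estimate on the correspondence}

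Fix a ball $Y'\Subset Y$ centered at $0$, and let $K=\{(y,t):y\in\ov{Y'},\ s\le1/2\}$. This is a compact subset of $D$. All points $z\in\BB^n$ close to $p$ lie in $C$ and satisfy $|F(z)|>\max_K|\Phi|$. So we can choose $\eta>0$ and a small ball $U_1$ centered at $p$ such that, for every $z\in U_1\cap\BB^n$ and $q=z/|z|$,
$$
B(z,1-|z|)\subset C,\qquad \ov{C(q,\eta)}\cap\BB^n\subset C,\qquad |F|>\max_K|\Phi|\ \text{ on } C(q,\eta).
$$
For such $q$ we have $u_{q,\eta}=-\eta$ on $K$. For fixed $y\in Y'$, the maximum principle on the annulus $1/2<s<1$ gives
$$
u_{q,\eta}\le\eta\,\frac{\log s}{\log2}\le-\frac\eta2(1-s^2).
$$
The resulting bound $u_{q,\eta}\le-\frac\eta2(1-s^2)$ also holds for $s\le1/2$. By (\ref{radius}), we get $u_{q,\eta}\le-\frac\eta2(1-|\Phi|^2)$ on $D\cap(Y'\times\CC)$.

Now let $(z,x)\in\Gamma$ with $z\in U_1$ and $x\in Y'\times\CC$. Taking $q=z/|z|$, we find
$$
|z|-1=\ell_q(z)\le u_{q,\eta}(x)\le-\frac\eta2\big(1-|F(z)|^2\big).
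$$
By Parseval's identity, a holomorphic map $g$ from the unit disc to $\BB^N$ satisfies $|g'(0)|^2\le1-|g(0)|^2$. Apply this to the restrictions of $F$ to the discs of radius $1-|z|$ centered at $z$. With $A=\sqrt{2/\eta}$, we obtain
\begin{equation}\label{grad}
\|dF_z\|\le \frac{A}{\sqrt{1-|z|}}\qquad\text{if } (z,x)\in\Gamma,\ z\in U_1,\ x\in Y'\times\CC.
\end{equation}

\medskip
{\bf Step IV. The estimate holds on a one-sided neighborhood of $p$}

Let $w_*=\Phi(x_*)$. Since $\Phi$ is an immersion at $x_*$, there are $r>0$ and a neighborhood $V\subset Y'\times\CC$ of $x_*$ which $\Phi$ maps biholomorphically onto a closed complex submanifold $\Sigma$ of $B(w_*,3r)$. Then $U_1\cap F^{-1}(\Sigma)$ is an analytic subset of the open set
$$
\mathcal U=U_1\cap F^{-1}\big(B(w_*,3r)\big).
$$
Let $\mathcal G$ be its interior. By the identity theorem, $\mathcal G$ is both open and closed in $\mathcal U$.

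The set $\Gamma'\cap(U_1\times V)$ is the graph of $(\Phi|_V)^{-1}\circ F$ over $U_1\cap F^{-1}(\Sigma)$. It has dimension $n$ exactly at the points lying over $\mathcal G$. Thus $\mathcal G$ is the projection of $\Gamma\cap(U_1\times V)$. It follows that the estimate (\ref{grad}) holds at every point of $\mathcal G$, and by (\ref{seq}) that $z^j\in\mathcal G$ for large $j$.

Let $0<\rho<1$, and let $z,z'\in\BB^n$ satisfy $|z-z'|\le2\rho$. Denote by $\pi_\rho(z,z')$ the polygonal path with vertices $z$, $(1-\rho)z$, $(1-\rho)z'$, $z'$. Each of its three segments contributes at most $2\sqrt\rho$ to the following integral, so
\begin{equation}\label{path}
\int_{\pi_\rho(z,z')}\frac{|d\zeta|}{\sqrt{1-|\zeta|}}\le6\sqrt\rho.
\end{equation}
Choose $\rho$ with $B(p,2\rho)\subset U_1$ and $6A\sqrt\rho<r$. Then choose $j$ with $z^j\in\mathcal G\cap B(p,\rho)$ and $|F(z^j)-w_*|<r$.

For any $z\in\BB^n\cap B(p,\rho)$, the path $\pi_\rho(z^j,z)$ lies in $U_1\cap\BB^n$. Suppose that it leaves $\mathcal G$, and let $\zeta$ be its first point outside $\mathcal G$. By (\ref{grad}) and (\ref{path}), $|F(\zeta)-w_*|<2r$. So $\zeta\in\mathcal U$, which contradicts the fact that $\mathcal G$ is closed in $\mathcal U$. We conclude that
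$$
\BB^n\cap B(p,\rho)\subset\mathcal G,\qquad F\big(\BB^n\cap B(p,\rho)\big)\subset\Sigma\cap B(w_*,2r).
$$
For $z,z'\in\BB^n$ close to $p$, we may now integrate (\ref{grad}) along $\pi_{|z-z'|}(z,z')$. This gives $|F(z)-F(z')|\le6A|z-z'|^{1/2}$. Thus $F$ extends continuously to $M$ near $p$, with values in $\Sigma$.

\bigskip
{\bf Step V. Smoothness and rationality}

Let $M'=\{x\in V:|\Phi(x)|^2=1\}$. On $M'$ we have $\p|\Phi|^2/\p t=|b|^2\,\ov{(t-c)}\neq0$. Also $|\Phi|^2$ is strictly plurisubharmonic on $V$, because $\Phi$ is an immersion there. So $M'$ is a real analytic strictly pseudoconvex hypersurface in $\CC^n$.

By Step IV, near $p$ the map $g=(\Phi|_V)^{-1}\circ F$ is holomorphic in $\BB^n$ and continuous up to $M$, and it sends $M$ into $M'$. Its boundary values form a continuous CR map. This map is not constant, since otherwise $F$ would be constant by boundary uniqueness. By Theorem \ref{PT} it is $C^\infty$. Hence $F=\Phi\circ g$ has $C^\infty$ boundary values near $p$, and so it is $C^\infty$ up to the boundary there. Theorem \ref{FCS} now completes the proof of Theorem \ref{rational}. \qed

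\section{Some properties of the Gauss fibers}

In this section we prove Theorem \ref{fibers}. Let $F$ be as in that theorem. By Lemma \ref{hopf}, $E$ is a compact analytic subset of $\BB^n$, hence finite, and $\gamma$ is continuous on $\ov{\BB^n}\setminus E$.

Fix a value $\Lambda$ of $\gamma$ on $\ov{\BB^n}\setminus E$. The plane $\Lambda$ meets $\BB^N$; for a value taken on the sphere, this follows from (\ref{conf}). After composing with an automorphism of $\BB^N$, we may assume that $\Lambda=\CC^n\times\{0\}$. Write $F=(f,\phi)$ accordingly. Then $f$ is a holomorphic self-map of $\BB^n$, and
\begin{equation}\label{tangent}
\phi=0,\qquad d\phi=0,\qquad \det df\ne0\qquad\text{on }\gamma^{-1}(\Lambda).
\end{equation}

\begin{lem}\label{critical}
Let $X$ be a positive dimensional irreducible component of $\gamma^{-1}(\Lambda)\cap\BB^n$. Then $\ov X\cap E\neq\emptyset$.
\end{lem}

\begin{proof}
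Suppose not. Then $X$ is a closed analytic subset of $\BB^n$, and (\ref{tangent}) holds on $\ov X$. Let $\omega=-i\p\ov\p\log(1-|z|^2)$. By the Schwarz-Pick lemma, $f^*\omega\le\omega$. On the open set $\{\det df\ne0\}\supset X$, consider
$$
v=\log\frac{\omega^n}{f^*\omega^n}=(n+1)\log\frac{1-|f|^2}{1-|z|^2}-\log|\det df|^2.
$$
Then $v\ge0$, and $i\p\ov\p v=(n+1)(\omega-f^*\omega)\ge0$.

Let $p\in\ov X\cap\p\BB^n$. By (\ref{conf}) and (\ref{tangent}), $df_p$ maps $p^\perp$ onto $f(p)^\perp$, multiplying lengths by $\sqrt{\lambda(p)}$, and $\langle df_p(p),f(p)\rangle=\lambda(p)$. Hence $|\det df_p|^2=\lambda(p)^{n+1}$. Since $|f|=|F|$ on $X$, Lemma \ref{hopf} shows that $v(z)\to0$ as $z\to p$ in $X$. By the maximum principle on $X$, we get $v=0$ on $X$.

Thus $f^*\omega=\omega$ at a point of $X$. After composing $f$ on both sides with automorphisms, we have $f(0)=0$ and $df_0=\mathrm{Id}$. By Cartan's uniqueness theorem, $f$ is an automorphism. Then $\phi=0$ on $\p\BB^n$, so $\phi\equiv0$ and $F$ is totally geodesic. This is a contradiction.
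\end{proof}

The next lemma starts from the polarized form of the equation $|F|^2=1$. This is a standard tool, on which the proof in \cite{HYY} is also based. We apply it at the points of a single fiber.

\begin{lem}\label{lines}
If $F$ is rational, then the fiber $\gamma^{-1}(\Lambda)\subset\ov{\BB^n}\setminus E$ is contained in a finite union of complex lines.
\end{lem}

\begin{proof}
On $\CC^{n+1}$ and $\CC^{N+1}$, use the Hermitian form $[Z,W]=-Z_0\ov{W_0}+\sum_{j\ge1}Z_j\ov{W_j}$. In this proof, orthogonal complements and adjoints refer to this form. Let $P:\CC^{n+1}\to\CC^{N+1}$ be a homogeneous polynomial lift of $F$ in lowest terms, of degree $m$. Since $[P(Z),P(Z)]$ vanishes on the cone $[Z,Z]=0$, polarization gives
\begin{equation}\label{polar}
[P(Z),P(W)]=0\qquad\text{whenever }[Z,W]=0.
\end{equation}
Write $P=(P',P'')$, where $P'$ consists of the first $n+1$ components. Write also $P'=hR$, where $h$ is a scalar polynomial and the components of $R$ have no common factor. Let $e$ be the degree of $R$.

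Let $W=(1,w)$ with $w\in\gamma^{-1}(\Lambda)$. By (\ref{tangent}), $dP''_W=0$ and $T_W:=dP'_W$ is invertible. In particular $e\ge1$. We discard the finitely many $W$ for which $h$ vanishes identically on $W^\perp$. Fix $Z\in W^\perp$, and differentiate (\ref{polar}) at $W$ in the second variable, along $Z^\perp$. After cancelling $h(Z)$ and using continuity, we obtain
\begin{equation}\label{polar1}
[R(Z),T_WV]=0\qquad\text{for } Z\in W^\perp,\ V\in Z^\perp.
\end{equation}
That is, $T_W^*R(Z)\in\CC Z$ for $Z\in W^\perp$. Since $\dim W^\perp=n\ge2$, it follows that
$$
T_W^*R(Z)=\mu_W(Z)\,Z\qquad\text{on } W^\perp,
$$
where $\mu_W$ is a homogeneous polynomial of degree $e-1$.

Suppose first that $e\ge2$. Then $R$ vanishes on a hypersurface of $W^\perp$, which has dimension $n-1$. The zero set of $R$ in $\CC^{n+1}$ has dimension at most $n-1$, because $R$ has no common factor. So $W^\perp$ contains one of its finitely many $(n-1)$-dimensional irreducible components $X_1,\dots,X_l$. Hence $W\in\bigcup X_i^\perp$. Each $X_i^\perp$ is a linear subspace of dimension at most $2$, and the lemma follows in this case.

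Suppose now that $e=1$. We claim that at most one $W$ has not been discarded. We have $T_WV=h(W)RV+dh_W(V)RW$. Since $T_W$ is invertible, $R$ is invertible and $h(W)\ne0$. Also $T_WW=m\,h(W)RW$. Taking $V=W$ in (\ref{polar1}) gives $[RZ,RW]=0$, and then (\ref{polar1}) gives $[RZ,RV]=0$ for all $V\in Z^\perp$. Thus every non-zero $Z\in W^\perp$ is an eigenvector of $R^*R$, and so $R^*R$ is a scalar on $W^\perp$.

Two distinct hyperplanes span $\CC^{n+1}$ and intersect non-trivially. So if there were two such points $W$, then $R^*R$ would be a scalar. In that case $f$ would be a projective transformation preserving the sphere, hence an automorphism of $\BB^n$. As before, $F$ would be totally geodesic. This proves the claim and the lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{fibers}]
Part (1) is Lemma \ref{critical}, and the first assertion of (2) follows from Lemma \ref{lines}. Let $L$ be one of the lines in that lemma, and suppose that it contains infinitely many points of $\gamma^{-1}(\Lambda)\cap\p\BB^n$. Then $L$ meets $\BB^n$. Since $\gamma$ is rational, $\gamma=\Lambda$ on all of $(L\cap\ov{\BB^n})\setminus E$. So the circle $L\cap\p\BB^n$ lies in the fiber, and $L$ contains a point of $E$ by Lemma \ref{critical}.
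\end{proof}

\section{Proof of the main theorems}

We now combine Theorems \ref{rational} and \ref{fibers}. As in \cite{HYY}, the rational case ends by locating a center in the source ball and studying $F$ on the lines through it.

\begin{proof}[Proof of Theorem \ref{main}]
By homogeneity and Euler's identity, the Gauss map of $(H_d,0)$ satisfies $\gamma(tz)=\gamma(z)$ for $t\ne0$. So it is degenerate.

Conversely, suppose that the Gauss map of $F$ is degenerate. Choose $z^0\in C(p_0,\ep)\setminus E$ at which $\gamma$ has its maximal rank. By Lemma \ref{linear} and Theorem \ref{rational}, $F$ extends to a rational proper map $\BB^n\to\BB^N$ which is holomorphic near $\ov{\BB^n}$. Its Gauss map is still degenerate. We may assume that $F$ is not totally geodesic.

Let $O\subset\BB^n\setminus E$ be the connected dense open set on which $\gamma$ has its maximal rank. Near $z\in O$, the fiber of $\gamma$ through $z$ is a manifold of positive dimension. By Theorem \ref{fibers}, it is a piece of the line joining $z$ to some point $o\in E$. Therefore the finitely many analytic sets
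$$
\{z\in O:\ d\gamma_z(z-o)=0\},\qquad o\in E,
$$
cover $O$, and so one of them equals $O$. Automorphisms take lines to lines, so we may assume that the corresponding point is $o=0$ and that $F(0)=0$. By Lemma \ref{linear} and analytic continuation, if a line through $0$ meets $O$, then $F$ maps its intersection with $\ov{\BB^n}$ into a line through $0$.

Let $F_d$ be the first non-zero term in the homogeneous expansion of $F$ at $0$, with $d$ its degree. The set $F^{-1}(0)\cap\BB^n$ is finite. So for $\zeta$ in a dense subset of $\p\BB^n$, we have $F_d(\zeta)\neq0$, the line $\CC\zeta$ meets $O$, and the origin is the only zero of $F$ on $\CC\zeta\cap\BB^n$. For such $\zeta$,
$$
F(t\zeta)=b_\zeta(t)F(\zeta),\qquad |t|\le1,
$$
where $b_\zeta$ is a finite Blaschke product with $b_\zeta(1)=1$. Its only zero is at the origin and has order $d$. Hence $b_\zeta(t)=t^d$. It follows that $F=F_d$ and $|F(z)|^2=|z|^{2d}$.

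The last step is the known uniqueness of homogeneous proper maps \cite{Ru}. Write $F=\sum_{|\alpha|=d}c_\alpha z^\alpha$ with $c_\alpha\in\CC^N$. Comparing coefficients in $|F(z)|^2=|z|^{2d}$ shows that the $c_\alpha$ are mutually orthogonal and that $|c_\alpha|^2=d!/\alpha!$. So $F$ is the composition of $(H_d,0)$ with a unitary map.
\end{proof}

\begin{proof}[Proof of Theorem \ref{mainCR}]
The first assertion follows from Theorems \ref{reduction} and \ref{main}. For the last one, note that the CR Gauss map of $(H_d,0)$ is constant on the circles $\{e^{i\vartheta}p\}$, and so it is degenerate.

It remains to see that a degenerate CR Gauss map of a $C^2$ map satisfies (1). Suppose that the closed set $S\subset M$ on which $d\gamma$ is not injective has measure zero. Then $\mathcal H^{2n-1}(\gamma(S))=0$. Since $\gamma$ is locally bi-Lipschitz on $M\setminus S$, the set $\gamma^{-1}(\gamma(S))$ has measure zero. Being an $F_\sigma$ set, it is also meager. The fiber through any point outside this set is discrete. Hence $\gamma$ is non-degenerate, whether genericity is understood in the sense of measure or of category.
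\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
By Theorem \ref{mainCR}, it suffices to show that each of the three hypotheses excludes $(H_d,0)$ with $d\ge2$. The map $H_d$ is not injective on the sphere, and it has $\binom{n+d-1}{d}\ge n(n+1)/2$ components. This settles two of the cases.

The geometric rank at $p$ is the rank of the linear map $a^{(1)}$ of $\CC^{n-1}$ in Huang's normal form at $p$ \cite{Hu99,Hu03}. This map is related to the quadratic part $\phi^{(2)}$ of the normal components by
$$
\langle a^{(1)}(v),v\rangle\,|v|^2=|\phi^{(2)}(v)|^2.
$$
So if $\kappa_0\le n-2$, then $\phi^{(2)}(v)=0$ for some $v\ne0$. In invariant terms, there is a unit vector $v$ orthogonal to $p$ with $d^2F_p(v,v)\in dF_p(\CC^n)$.

For $F=(H_d,0)$, unitary symmetry allows us to take $p=(1,0,\dots,0)$ and $v=(0,1,0,\dots,0)$. If $d\ge2$, the monomial $z_1^{d-2}z_2^2$ has zero differential at $p$, while its second derivative in the direction $v$ is not zero. Hence $d^2F_p(v,v)\notin dF_p(\CC^n)$, and $\kappa_0=n-1$.
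\end{proof}

\end{document}
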